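\documentclass[11pt,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remarks}[theo]{Remarks}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title{The Pareto Law of Sequential Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $C$ of nodes that the stack algorithm extends in the first incorrect subtree when a random tree code of rate $R$ is sent over a discrete memoryless channel. The classical Pareto law states that $P(C>N)=N^{-\rho+o(1)}$, where $\rho$ solves $E_0(\rho)=\rho R$ and $E_0$ is Gallager's function. We show that the exact order is
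$$N^{-\rho}(\log N)^{-\gamma\rho},$$
where $\gamma\in\{0,1/2\}$ is given by an explicit criterion, and that under a nonarithmetic condition $P(C>N)$ is asymptotic to a positive multiple of this function. For equiprobable binary inputs, the pure power law holds only for the binary symmetric and erasure channels. We also prove that no adaptive search of the tree improves on the stack algorithm by more than a constant factor, even if it knows the whole received sequence in advance.
\end{abstract}

\section{Introduction}

Sequential decoding \cite{Woz,Fano} finds the transmitted path in a tree code by a backtracking search, whose cost is a heavy-tailed random variable. The tail of this cost governs buffer overflow and defines the computational cutoff rate. Attempts to raise that rate led to polar codes \cite{Ari16}, and the same search is now used to decode PAC codes \cite{PAC}. The standard measure of cost is the number $C$ of nodes extended in the first incorrect subtree, and the standard search is the stack algorithm \cite{Zig,Jel69b} with the Fano metric. For a channel $W$, an input distribution $Q$ and a rate $R$, let $\rho>0$ solve
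\begin{equation}\label{eq:rho}
E_0(\rho)=\rho R,\qquad\text{where}\quad E_0(\rho)=-\log\sum_y\Big(\sum_xQ(x)W(y|x)^{1/(1+\rho)}\Big)^{1+\rho}.
\end{equation}
The Pareto law of sequential decoding is the approximation $P(C>N)\approx N^{-\rho}$.

For random codes, the moments of the computation of order less than $\rho$ were bounded in \cite{Sav} for integer orders, in \cite{Fal} for orders at most one, and in \cite{Jel69a} for all orders; see \cite{HA} for convolutional codes. In the other direction, Jacobs and Berlekamp \cite{JB} gave a Pareto lower bound, up to a subpolynomial factor, for the work needed to decode a block of symbols. Ar{\i}kan \cite{Ari88,Ari96} proved that the higher moments are unbounded for every code, with $\rho$ computed from the best $Q$. The stack algorithm was also analyzed through multitype branching processes in \cite{Joh,Hac}. These results identify the exponent. To our knowledge, they leave open the exact order of the tail, the existence of a limiting constant, the finiteness of the moment of order exactly $\rho$, and whether a different search could gain an unbounded factor. The law is nevertheless used as a pure power law, and the lower bound is sometimes quoted in the form $(1-o(1))N^{-\rho}$, e.g., in Theorem 5 of \cite{KHH}.

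We answer these four questions for random tree codes, and find that the pure power law is the exception. Let $\omega(y)=\sum_xQ(x)W(y|x)$. Call $(Q,W)$ \emph{balanced} if $\sum_xQ(x)(W(y|x)/\omega(y))^{1/(1+\rho)}$ does not depend on $y$, and \emph{singular} if for each $y$ all the positive values of $W(y|\cdot)$ are equal. Define
\begin{equation}\label{eq:psi}
\psi(N)=N^{-\rho}(\log N)^{-\gamma\rho},\qquad
\gamma=\begin{cases}0,&\text{if $(Q,W)$ is balanced or singular},\\ 1/2,&\text{otherwise}.\end{cases}
\end{equation}
Theorem \ref{T.Main} and Corollary \ref{C.Final} show that $P(C>N)$ is bounded above and below by positive multiples of $\psi(N)$. Under a nonarithmetic condition they give
\begin{equation}\label{eq:main}
P(C>N)\sim H\psi(N),\qquad N\to\infty,
\end{equation}
with a formula for $H\in(0,\infty)$. For equiprobable binary inputs, $\gamma=1/2$ unless the channel is equivalent to a binary symmetric or a binary erasure channel. Thus the logarithm is present on the usual soft-decision channels.

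The logarithm has a simple origin. Conditionally on a long search, the metric of a competing path behaves like a copy of the metric of the correct path, the two being independent given the channel output. Their difference is a symmetric random walk, which at depth $n$ is of order one with probability of order $n^{-1/2}$; the relevant depths are of order $\log N$. In the singular case this walk is identically zero. In the balanced case about $\sqrt n$ depths contribute equally and make up for the loss. In all other cases the output sequence singles out a bounded number of depths, and the loss remains. The distinction between singular and nonsingular channels is familiar from block codes \cite{AW}.

The constant in \eqref{eq:main} comes from Goldie's implicit renewal theorem \cite{Goldie}, which does not show that it is positive. We obtain positivity from our second main result, Proposition \ref{P.Converse}: any algorithm that extends $N$ nodes, in any adaptive order, decodes the first information symbol incorrectly with probability at least $c\psi(N)$. It follows that the stack algorithm is optimal up to a constant factor. The use of a minorant to prove that an implicit renewal constant is positive, and symmetrization by a conditionally independent copy, both appear for branching recursions in \cite{JO}. We also use the additive martingale of a branching random walk in a random environment \cite{BK}, together with versions of the local limit theorem of \cite{Big} and of the law of large numbers of \cite{Ner}; we prove the versions that we need.

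Section \ref{S.Model} defines the code, the decoder and a change of measure. Section \ref{S.Stack} proves the upper bound and the existence of the limit in \eqref{eq:main}. Section \ref{S.Search} proves the lower bound for arbitrary search algorithms and deduces that $H>0$.

\section{Model description}\label{S.Model}

Let $W$ be a channel with finite alphabets, and assume that $Q$ and $\omega$ are strictly positive. Fix an integer $b\ge2$ and let $R=\log b$. Each branch of the code carries one channel symbol; several symbols per branch are covered by passing to products of $W$ and $Q$. We assume throughout that
$$R_\infty<R<I(Q,W),\qquad R_\infty=-\log\max_yQ(\{x:W(y|x)>0\}),$$
where $I(Q,W)$ is the mutual information. Note that $R_\infty=0$ if some output can be reached from every input. The function $E_0$ is concave \cite[Section 5.6]{Gal}, and $E_0(\rho)/\rho$ decreases from $I(Q,W)$ to $R_\infty$, so \eqref{eq:rho} has a unique positive root. Set $s=1/(1+\rho)$ and $s'=(1+s)/2$.

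Let $\mathcal T=\bigcup_{n\ge0}\{1,\dots,b\}^n$, with root $\emptyset$. For $v=(v_1,\dots,v_n)$ write $|v|=n$ and $v|j=(v_1,\dots,v_j)$; any condition on $v_1$ includes $v\neq\emptyset$. The code consists of i.i.d.\ labels $L_v$, $v\ne\emptyset$, with law $Q$. The message $w=(w_1,w_2,\dots)$ is an independent uniform sequence, the channel inputs are $X_n=L_{w|n}$, and the outputs are $Y=(Y_1,Y_2,\dots)$. We denote the resulting probability by $\bP$. The weight and the Fano metric of a node are
$$\Pi_v=\prod_{j=1}^{|v|}A(L_{v|j},Y_j),\qquad V_v=\log\Pi_v\in[-\infty,\infty),\qquad\text{where}\quad A(x,y)=\frac{W(y|x)}{b\,\omega(y)}.$$
The metric of the correct path and its future minima are
$$S_n=\sum_{j=1}^n\log A(X_j,Y_j),\qquad M_j=\min_{k\ge j}S_k.$$
The walk $S$ has drift $I(Q,W)-R>0$.

Given $w$ and the pairs $(X_n,Y_n)$, the labels off the correct path are i.i.d. It is therefore convenient to work under a second probability $P$, for which the pairs are i.i.d.\ with law $Q(x)W(y|x)$ and the labels of \emph{all} nodes are i.i.d.\ with law $Q$, independent of the pairs. Under $P$, the nodes with $v_1<b$ play the role of the first incorrect subtree $\{v:v_1\ne w_1\}$. Define
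$$m(y)=\sum_xbQ(x)A(x,y)^s,\qquad Q_y(x)=\frac{bQ(x)A(x,y)^s}{m(y)},\qquad \zeta(x,y)=\frac{m(y)}{A(x,y)^s},$$
the last one for $A(x,y)>0$. Without arguments, $A$, $m$ and $\zeta$ are evaluated at $(X_1,Y_1)$. Direct substitution gives
\begin{gather}
\sum_xbQ(x)A(x,y)=1,\qquad E[A^{-s\rho}|Y_1]=m,\qquad E[m^{1+\rho}]=e^{\rho R-E_0(\rho)}=1,\label{eq:id1}\\
Q(x)W(y|x)\zeta(x,y)^\rho=\omega(y)m(y)^{1+\rho}Q_y(x).\label{eq:id2}
\end{gather}
In particular $E[\zeta^\rho]=1$.

The balanced case is the case $m\equiv1$. Otherwise, by Jensen's inequality,
\begin{equation}\label{eq:mr}
E[m^r]<1,\qquad 0<r<1+\rho.
\end{equation}
In the singular case, \eqref{eq:id1} gives $\zeta=1/A$ and $m=\zeta^{1-s}$. Since $E[\log A]>0$, a singular pair is never balanced. Also $\zeta\not\equiv1$, because $\zeta\equiv1$ would force singularity and then $A\equiv1$. By strict convexity, $E[\zeta^r]<1$ for $0<r<\rho$, and $\mu=E[\zeta^\rho\log\zeta]>0$.

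To \emph{extend} a node is to read the labels of its children. The stack algorithm keeps a list, initially $\{\emptyset\}$, and repeatedly extends a node of largest metric in the list and replaces it by its children. We follow the usual worst-case convention that ties are resolved against the correct path. The function $r\mapsto E[A^{r-1}]$ is strictly convex and is at most one at $r=s$ and $r=1$. Hence
$$E\Big[\sum_v\Pi_v^{s'}\Big]=\sum_{n\ge0}\big(E[A^{s'-1}]\big)^n<\infty,$$
so each incorrect subtree has finitely many nodes above any level, and every correct node is eventually extended. After the first step, the list always contains a correct node of metric at least $M_1$, so no node below $M_1$ is extended. When a correct node attaining $M_1$ is extended, no incorrect node of metric at least $M_1$ remains in the list. Thus the number of nodes extended in the first incorrect subtree has the law of
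\begin{equation}\label{eq:C}
C=\#\{v:\ v_1<b,\ V_{v|j}\ge M_1\text{ for }1\le j\le|v|\}
\end{equation}
under $P$. With any other rule for ties, the number is at most $C$.

Next, define
$$\bar m_n=\prod_{j=1}^nm(Y_j),\qquad Z_n=\prod_{j=1}^n\zeta(X_j,Y_j)=\bar m_ne^{-sS_n},\qquad \pi_v=\frac{\Pi_v^s}{\bar m_{|v|}},$$
and $\tau_t=\inf\{n\ge0:Z_n\ge e^t\}$. Since $Z_n^\rho$ is a martingale, $P(\tau_t<\infty)\le e^{-\rho t}$. Let $\tP$ be the probability under which the pairs are i.i.d.\ with law \eqref{eq:id2}, and the labels are as under $P$. Its density with respect to $P$ is $Z_n^\rho$ on events determined by the labels and the first $n$ pairs, and $\bar m_n^{1+\rho}$ on events determined by the labels and $Y_1,\dots,Y_n$. Under $\tP$ the walk $\log Z_n$ has drift $\mu$, so $\tau_t/t\to1/\mu$ a.s.

Finally, $E_*$ and $P_*$ denote integration with the pairs held fixed, which is the same operation under $P$ and $\tP$. We write $\theta$ for the shift of the sequence of pairs. Let $S'$ be an auxiliary walk which, given the pairs, has independent increments $\log A(X_j',Y_j)$ with $X_j'\sim Q_{Y_j}$. Then
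\begin{equation}\label{eq:many}
E_*\Big[\sum_{|v|=n}\pi_vf(V_{v|1},\dots,V_v)\Big]=E_*[f(S'_1,\dots,S'_n)]
\end{equation}
for $f\ge0$. By \eqref{eq:id2}, under $\tP$ the walks $S$ and $S'$ are i.i.d.\ given $Y$. Let $a(y)$ be the mean of $\log A(\cdot,y)$ under $Q_y$, and let $\sigma^2=\tE[(\log A-a(Y_1))^2]$. This variance vanishes only in the singular case.

\section{The stack algorithm}\label{S.Stack}

We begin with estimates on the weights $\pi_v$, then treat the unbalanced and balanced cases in turn, and finally combine them in Theorem \ref{T.Main}. The letters $K$ and $c$ denote positive finite constants that may change from line to line. Fix $q$ with $\max(1,\rho)<q<1+\rho$, and write $\|F\|_*=(E_*|F|^q)^{1/q}$.

Let $\cF_j$ be generated by all the pairs and the labels of depth at most $j$. Suppose that, given $\cF_j$, the variables $\xi_u$, $|u|=j$, are independent and centered, with $|\xi_u|\le\delta_u$ for $\cF_j$-measurable $\delta_u$. Hoeffding's inequality then gives, for $r\ge1$,
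\begin{equation}\label{eq:hoeff}
E\Big[\Big|\sum_{|u|=j}\pi_u\xi_u\Big|^r\,\Big|\,\cF_j\Big]\le K_r\Big(\sum_{|u|=j}\pi_u^2\delta_u^2\Big)^{r/2}.
\end{equation}
Define
$$T_n=\sum_{|v|=n}\pi_v,\qquad \Lambda_n^{(i)}=\sum_{|v|=n,\,v_1=i}\pi_v,\qquad e_j=\Big\|\Big(\sum_{|u|=j}\pi_u^2\Big)^{1/2}\Big\|_*.$$

\begin{lemma}\label{L.Mart}
We have $\tE[e_j^q]\le Ke^{-cj}$ and $\tE[T_n^{1+\rho}]\le K(n+1)^{2(1+\rho)}$. Under $\tP$, each $\Lambda_n^{(i)}$ converges a.s.\ and in $L^q$ to a limit $\Lambda^{(i)}$, and $\|\Lambda^{(i)}-\Lambda_n^{(i)}\|_*\le K\sum_{j\ge n}e_j$. Given $Y$, the $\Lambda^{(i)}$ are i.i.d.\ with mean $1/b$.
\end{lemma}

\begin{proof}
For $1<r\le1+\rho$ we have $\tE[\sum_{|u|=j}\pi_u^r]=\lambda^j$, where $\lambda=\tE[\zeta^{1-r}]=E[\zeta^{1+\rho-r}]$. Thus $\lambda<1$ if $r<1+\rho$, and $\lambda=1$ if $r=1+\rho$. Let $x_j=(\tE[T_j^r])^{1/r}$. Since $\sum\pi_u^2\le T_j(\sum\pi_u^r)^{1/r}$, the Cauchy--Schwarz inequality gives
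\begin{equation}\label{eq:sq}
\tE\Big[\Big(\sum_{|u|=j}\pi_u^2\Big)^{r/2}\Big]\le x_j^{r/2}\lambda^{j/2}.
\end{equation}
The increment $T_{j+1}-T_j$ has the form in \eqref{eq:hoeff} with $\delta_u=K$. Hence $x_{j+1}\le x_j+Kx_j^{1/2}\lambda^{j/(2r)}$, and so $x_{j+1}^{1/2}\le x_j^{1/2}+K\lambda^{j/(2r)}$. For $r=1+\rho$ this gives $x_n\le K(n+1)^2$. For $r=q$ it shows that $x_n$ is bounded, and \eqref{eq:sq} then bounds $\tE[e_j^q]$. The remaining claims follow because $\Lambda^{(i)}_n$ is a martingale of conditional mean $1/b$ and, by \eqref{eq:hoeff}, $\|\Lambda^{(i)}_{j+1}-\Lambda^{(i)}_j\|_*\le Ke_j$.
\end{proof}

We set $\Lambda=\sum_{i<b}\Lambda^{(i)}$. The next lemma describes how the weights are spread over the line. Let $\G$ be the closed subgroup of $\mathbb R$ generated by the finite values of $\log(W(y|x)/W(y|x'))$. Let $\ell$ be the unit mass at $0$ if $\G=\{0\}$, which is the singular case; $d$ times counting measure if $\G=d\mathbb Z$ with $d>0$; and Lebesgue measure if $\G=\mathbb R$. All finite metrics of depth $n$ lie in the coset $S_n+\G$, which depends only on $Y$. Put
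$$F_n^{(i)}(I)=\sum_{|v|=n,\,v_1=i}\pi_v1(V_v\in I),\qquad J_n=\sup_x\Big\|\sum_{|v|=n}\pi_v1(x\le V_v\le x+1)\Big\|_*.$$
Let $g_n\equiv1$ in the singular case, and otherwise let
$$g_n(x)=\frac1{\sqrt{2\pi\sigma^2}}\exp\Big(-\frac{(x-\sum_{j\le n}a(Y_j))^2}{2\sigma^2n}\Big).$$

\begin{lemma}\label{L.Local}
In the unbalanced case, $J=\sup_n(n+1)^\gamma J_n$ satisfies $\tE[J^r]<\infty$ for $0<r<q$. Moreover, $\tP$-a.s., for each $i$ and each bounded interval $I$,
\begin{equation}\label{eq:llt}
\sup_{x\in S_n+\G}\big\|n^\gamma F_n^{(i)}(x+I)-\Lambda^{(i)}g_n(x)\ell(I)\big\|_*\to0.
\end{equation}
\end{lemma}

\begin{proof}
In the singular case $J_n=\|T_n\|_*$ and $F_n^{(i)}(S_n+I)=\Lambda_n^{(i)}\ell(I)$, so Lemma \ref{L.Mart} applies. Suppose now that $\gamma=1/2$. Choose $y_0$ such that $\log A(\cdot,y_0)$ is not constant under $Q_{y_0}$, and let $\nu_n$ be the number of $j\in(n/2,n]$ with $Y_j=y_0$. By a Chernoff bound and a union bound, $\Theta=\sup_n((n+1)/(1+\nu_n))^{1/2}$ has all moments under $\tP$. Let
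$$c_{j,n}=\sup_xP_*(x\le S'_n-S'_j\le x+1).$$
The Berry--Esseen theorem gives $c_{j,n}\le K(1+\nu_n)^{-1/2}$ for $j\le n/2$. Using $c_{j,n}\le1$ for $j>n/2$, we obtain $(n+1)^{1/2}c_{j,n}\le K\Theta(j+1)^{1/2}$ for all $j\le n$.

Write $F=F_n^{(i)}(x+I)$. By \eqref{eq:many}, the increment $E[F|\cF_{j+1}]-E[F|\cF_j]$ has the form in \eqref{eq:hoeff} with $\delta_u=Kc_{j+1,n}$. Therefore
\begin{equation}\label{eq:tailmart}
(n+1)^{1/2}\big\|F-E[F|\cF_k]\big\|_*\le K\Theta\sum_{j\ge k}(j+1)^{1/2}e_j.
\end{equation}
Taking $k=0$ and using $E_*F\le Kc_{0,n}$ gives $J\le K\Theta(1+\sum_j(j+1)^{1/2}e_j)$. The first claim follows from Lemma \ref{L.Mart} and H\"older's inequality.

For the second claim, fix $k\ge1$ and note that
$$E[F|\cF_k]=\sum_{|u|=k,\,u_1=i}\pi_uP_*(V_u+S'_n-S'_k\in x+I).$$
Almost surely, each letter occurs in $Y$ with positive limiting frequency. Group the increments of $S'_n-S'_k$ into as many blocks as possible, each containing one increment for every output letter. The block sums are i.i.d., and the differences of points in their support generate a dense subgroup of $\G$. The local limit theorem applies to their sum, uniformly in the location of the interval (see \cite[Section XV.5]{Feller} for $\G=d\mathbb Z$ and \cite{Stone} for $\G=\mathbb R$). The sum of the remaining increments, centered and divided by $\sqrt n$, has a possibly degenerate normal limit. Convolving the two, and using the uniform continuity of the normal density, gives
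$$\sqrt n\,P_*(z+S'_n-S'_k\in x+I)-g_n(x)\ell(I)\to0,$$
uniformly in $x\in S_n+\G$, for each of the finitely many finite values $z$ of $V_u$. Hence $\sqrt nE[F|\cF_k]-\Lambda_k^{(i)}g_n(x)\ell(I)\to0$ uniformly. Let $k\to\infty$, using \eqref{eq:tailmart} and Lemma \ref{L.Mart}.
\end{proof}

In the unbalanced case, the count $C$ will be controlled by a weighted perpetuity. Let $U_d=\sum_{|v|=d}\Pi_v^s=\bar m_dT_d$, and define
\begin{gather*}
B=\sum_{d\ge0}(d+1)\|U_d\|_*+e^{-sM_0}\sum_{d\ge0}\bar m_d^{1/2},\\
D_j=Z_jJ_j\,(B\circ\theta^j),\qquad D(t)=\sum_{1\le j<\tau_t}D_j,\qquad D=\sum_{j\ge1}D_j.
\end{gather*}

\begin{lemma}\label{L.Perp}
In the unbalanced case there is $p\in(\rho,q)$ such that $E[B^p]<\infty$ and, for $t\ge1$ and $N\ge2$,
$$E[D(t)^p]\le Ke^{(p-\rho)t}t^{-\gamma p},\qquad E[\min(1,(D/N)^q)]\le K\psi(N).$$
\end{lemma}

\begin{proof}
We repeatedly use that $(E|\cdot|^p)^{1/\max(p,1)}$ is subadditive. By \eqref{eq:mr}, $E[U_d]=(E[m])^d$ decays exponentially, while $E[U_d^{1+\rho}]=\tE[T_d^{1+\rho}]$ grows at most polynomially. By H\"older's inequality, $E[U_d^q]$ decays exponentially. This handles the first sum in $B$.

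The second sum is at most $\sum_{k,d\ge0}e^{-sS_k}\bar m_d^{1/2}$. The $p$th moment of the $(k,d)$ term is a product of $\max(k,d)$ factors, each equal to $E[A^{-sp}m^{p/2}]$, $E[A^{-sp}]$ or $E[m^{p/2}]$. At $p=\rho$, by \eqref{eq:id1}, these are $E[m^{1+\rho/2}]$, $E[m]$ and $E[m^{\rho/2}]$, all less than one. Hence $E[B^p]<\infty$ for $p$ slightly larger than $\rho$.

For integers $r,i\ge0$, consider the stopping time $j=\tau_r+i$ and the event $\{j<\tau_{r+1}\}$. On this event $Z_j<e^{r+1}$, and $j+1\ge c(r+1)$ because $\zeta$ is bounded. Since $B\circ\theta^j$ is independent of the first $j$ pairs,
\begin{align*}
E[D_j^p;\,j<\tau_{r+1}]&=E[B^p]\,\tE[Z_j^{p-\rho}J_j^p;\,j<\tau_{r+1}]\\
&\le Ke^{(p-\rho)r}(r+1)^{-\gamma p}\,\tE[J^p;\,\tau_{r+1}-\tau_r>i].
\end{align*}
Now $\tP(\tau_{r+1}-\tau_r>i)\le\tP(Z_i<e)\le Ke^{-ci}$. By Lemma \ref{L.Local} and H\"older's inequality, the last expectation also decays exponentially in $i$, uniformly in $r$. Summing over $i\ge0$ and $r<t$ gives the bound on $D(t)$.

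For large $N$, take $e^t=N(\log N)^\gamma$ to obtain
$$P(D>N)\le P(\tau_t<\infty)+N^{-p}E[D(t)^p]\le K\psi(N).$$
The last claim follows by integration, since $\psi$ is regularly varying with index $-\rho>-q$.
\end{proof}

We now compare $C$ with counts that disregard the first levels of the tree. For $j\ge1$ let
$$C^{(j)}=\#\{v:\ v_1<b,\ |v|\ge j,\ V_{v|i}\ge M_j\text{ for }j\le i\le|v|\}.$$
Then $C^{(1)}=C$, and a.s.\ $C^{(j)}=0$ for all large $j$.

\begin{lemma}\label{L.Compare}
In the unbalanced case,
$$E_*|C^{(j)}-C^{(j+1)}|\le KD_j\qquad\text{and}\qquad\Big\|\sup_{j\ge1}C^{(j)}\Big\|_*\le KD.$$
\end{lemma}

\begin{proof}
Note that $M_j\le M_{j+1}$, and that strict inequality forces $M_j=S_j$. Hence a node counted by $C^{(j)}$ but not by $C^{(j+1)}$ is counted by one of
$$\Delta_1=\#\{v:|v|=j,\ V_v\ge M_j\},\qquad \Delta_2=\#\{v:|v|\ge j,\ V_v\ge S_j\}.$$
A node counted by $C^{(j+1)}$ but not by $C^{(j)}$ is counted by
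$$\Delta_3=\#\{v:|v|>j,\ V_{v|j}<M_j\le V_v\}.$$
It suffices to show that $\|\Delta_1\|_*$, $\|\Delta_2\|_*$ and $E_*\Delta_3$ are at most $KD_j$; the second claim then follows by telescoping.

For $|u|=j$ and $V_u$ finite,
\begin{equation}\label{eq:one}
1=\pi_uZ_je^{-s(V_u-S_j)}.
\end{equation}
Therefore, for every $z$,
\begin{equation}\label{eq:window}
\big\|\#\{u:|u|=j,\ z\le V_u-S_j\le z+1\}\big\|_*\le Z_jJ_je^{-sz}.
\end{equation}
Summing over $z=M_j-S_j+l$, $l\ge0$, gives $\|\Delta_1\|_*\le KZ_jJ_je^{-s(M_j-S_j)}\le KD_j$.

For $\Delta_2$, let $n_d(l)=\#\{v:|v|=d,\ V_v\ge-l-1\}$. Split according to the unit interval that contains $V_{v|j}-S_j$. Minkowski's inequality, applied conditionally on $\cF_j$, and \eqref{eq:window} give
$$\|\Delta_2\|_*\le Z_jJ_j\sum_{d\ge0}\sum_{l\in\mathbb Z}e^{-sl}\,\|n_d(l)\|_*\circ\theta^j.$$
The finite metrics of depth $d$ lie in $[-Kd,Kd]$. So $n_d(l)=0$ for $l<-Kd-1$, and $n_d(l)\le e^{s\min(l+1,Kd)}U_d$ for all $l$. The inner sum is thus at most $K(d+1)\|U_d\|_*\circ\theta^j$, as required.

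For $\Delta_3$, the Cauchy--Schwarz inequality and \eqref{eq:id1} give $\sum_xbQ(x)A(x,y)^{s'}\le m(y)^{1/2}$. Hence
\begin{equation}\label{eq:climb}
E_*\#\{v:V_v\ge z\}\le e^{-s'z}\sum_{d\ge0}\bar m_d^{1/2}.
\end{equation}
If $V_{v|j}\in[M_j-l-1,M_j-l)$ with $l\ge0$, then $V_v\ge M_j$ requires $V_v-V_{v|j}\ge l$. By \eqref{eq:window} and \eqref{eq:climb},
$$E_*\Delta_3\le Z_jJ_je^{-s(M_j-S_j)}\sum_{l\ge0}e^{s(l+1)-s'l}\sum_{d\ge0}\bar m_d^{1/2}\circ\theta^j\le KD_j.$$
\end{proof}

We turn to the balanced case. Here $\pi_v=\Pi_v^s$ and $Z_n=e^{-sS_n}$, and $Y$ has the same law under $P$ and $\tP$. Under $\tP$ the walk $S$ has drift $-\mu/s$. Let $\eta_x=\inf\{n\geq 0:S_n<-x\}$ and
$$c_*=\frac{\tE\big[\sum_{n<\eta_0}e^{-sS_n}\big]}{s\,\tE[-S_{\eta_0}]}\in(0,\infty).$$
Define $\cN(x)=\#\{v:v_1<b,\ V_{v|j}\ge-x\text{ for }1\le j\le|v|\}$, so that $C=\cN(-M_1)$. We call a random variable \emph{nonarithmetic} if it is not concentrated on $d\mathbb Z$ for any $d>0$.

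\begin{lemma}\label{L.Balanced}
In the balanced case, $E[\cN(x)^q]\le Ke^{qsx}$ for $x\ge0$. If $\log\zeta$ is nonarithmetic, then $e^{-sx}\cN(x)\to c_*\Lambda$ in probability as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $\Phi_x=\sum_{0\le n<\eta_x}e^{-s(x+S_n)}$ and $h_j(x)=\tE[\Phi_x|Y]\circ\theta^j$; both vanish for $x<0$. Under $\tP$, the number of visits of $S$ to a unit interval has moments of all orders, bounded uniformly over the interval. So the same is true of $\Phi_x$ and $h_j(x)$, uniformly in $x$ and $j$.

By \eqref{eq:many}, for $k\ge1$,
\begin{equation}\label{eq:cond}
E[e^{-sx}\cN(x)|\cF_k]=e^{-sx}\cN_{<k}(x)+\sum_u\pi_uh_k(x+V_u).
\end{equation}
Here $\cN_{<k}(x)\le b^k$ is the contribution of depths less than $k$, and the sum is over the nodes of depth $k$ counted by $\cN(x)$. The increment of \eqref{eq:cond} from $j$ to $j+1$ has the form in \eqref{eq:hoeff}, with $\delta_u=K\sum_\alpha h_{j+1}(x+V_u+\alpha)$, where $\alpha$ ranges over the finite values of $\log A(\cdot,\cdot)$. The function $h_{j+1}$ is independent of the weights of depth $j$. By Minkowski's inequality if $q\ge2$, and Jensen's inequality if $q<2$, the $q$th moment of the increment is at most $K\tE[e_j^q]\le Ke^{-cj}$. Thus \eqref{eq:cond} approximates $e^{-sx}\cN(x)$ in $L^q$ to within $Ke^{-ck}$, uniformly in $x$. Taking $k=1$ proves the moment bound. For the convergence, it now suffices to prove that $h_0(x)\to c_*$ in probability.

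Decomposing at the last strict descending ladder epoch gives
$$\tE[\Phi_x]=\tE\Big[\sum_{n<\eta_0}e^{-sS_n}\Big]\int_{[0,x]}e^{-s(x-z)}\,\mathcal U(dz),$$
where $\mathcal U$ is the renewal measure of $-S_{\eta_0}$. This ladder height is nonarithmetic, so $\tE[\Phi_x]\to c_*$ by the key renewal theorem \cite[Section XI.1]{Feller}.

Define $\Phi'_x$ and $\eta'_x$ from $S'$ in the same way. Then
$$\tE[(h_0(x)-c_*)^2]=\tE[(\Phi_x-c_*)(\Phi'_x-c_*)],$$
and $(S,S')$ is a random walk in the plane. Fix $k>0$, and consider the disjoint events $\mathcal E=\{\eta_x<\eta'_{x-k}\}$ and $\mathcal E'=\{\eta'_x<\eta_{x-k}\}$. With $n=\lfloor sx/\mu\rfloor$, Kolmogorov's maximal inequality shows that both $\eta_x$ and $\eta_{x-k}$ equal $n+(s/\mu)(S_n+x)+o_P(\sqrt x)$. The same holds for $S'$. Since $(S_n-S'_n)/\sqrt n$ has a normal limit with variance $2\sigma^2>0$, we get $\tP(\mathcal E\cup\mathcal E')\to1$ as $x\to\infty$.

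At time $\eta_x$, both $\Phi_x$ and $\mathcal E$ are determined. On $\mathcal E$, the terms of $\Phi'_x$ before $\eta_x$ are bounded in total by $\sum_ne^{-s(x+S'_n)}1(x+S'_n\ge k)$, whose $L^2$ norm is at most $Ke^{-sk}$. The remaining terms have conditional mean $\tE[\Phi_z]$, with $z=x+S'_{\eta_x}\ge k$. Consequently
$$\big|\tE[(\Phi_x-c_*)(\Phi'_x-c_*);\mathcal E]\big|\le Ke^{-sk}+K\sup_{z\ge k}|\tE[\Phi_z]-c_*|.$$
The same bound holds on $\mathcal E'$, and the complement of $\mathcal E\cup\mathcal E'$ is negligible by the uniform moment bounds. Let $x\to\infty$ and then $k\to\infty$.
\end{proof}

The last ingredient is a function $\Gamma$ of the pairs alone, which measures the effect of the future on the count. In the balanced case set $\Gamma=c_*e^{-sM_0}$. In the unbalanced case set
$$\varphi(z)=E_*\#\{v\in\mathcal T:\ z+V_{v|i}\ge M_0\text{ for }0\le i\le|v|\},\qquad \Gamma=\int e^{-sz}\varphi(z)\,\ell(dz).$$
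The function $\varphi$ is nondecreasing and vanishes for $z<M_0$. Keeping only the constraint $i=|v|$ gives
\begin{equation}\label{eq:Gbound}
\Gamma+\sum_{l\in\mathbb Z}e^{-sl}\varphi(l)\le Ke^{-sM_0}\sum_{d\ge0}\bar m_d<\infty\qquad P\text{-a.s.}
\end{equation}

\begin{lemma}\label{L.Goldie}
If $\log\zeta$ is nonarithmetic, then as $y\to\infty$,
$$y^\rho P(\Gamma>y)\to H_0=\frac{E[\Gamma^\rho-(\zeta\,\Gamma\circ\theta)^\rho]}{\rho\mu}\in[0,\infty).$$
\end{lemma}

\begin{proof}
The variable $\zeta$ is bounded, independent of $\Gamma\circ\theta$, and satisfies $E[\zeta^\rho]=1$. Under these conditions, the implicit renewal theorem (Theorem 2.3 and Lemma 9.4 in \cite{Goldie}) gives the stated limit whenever
\begin{equation}\label{eq:goldie}
E\big|\Gamma^\rho-(\zeta\,\Gamma\circ\theta)^\rho\big|<\infty.
\end{equation}
In the balanced case $\Gamma=\max(c_*,\zeta\,\Gamma\circ\theta)$, so \eqref{eq:goldie} is clear.

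In the unbalanced case, condition on the first label $x$ of a path and translate $z$ by $\log A(x,Y_1)-S_1\in\G$. This gives
$$\int e^{-sz}E_*\#\{v\ne\emptyset:\ z+V_{v|i}\ge M_1\text{ for }1\le i\le|v|\}\,\ell(dz)=m\,e^{-sS_1}\,\Gamma\circ\theta=\zeta\,\Gamma\circ\theta.$$
As in Lemma \ref{L.Compare}, a node counted in exactly one of this integrand and $\varphi(z)$ is of one of three kinds: it is the root and $z\ge M_0$; or $z+V_v\ge0$; or $z<M_0\le z+V_v$. The three integrals are bounded by $Ke^{-sM_0}$, by $K\sum_dE_*U_d$ and, using \eqref{eq:climb}, by $Ke^{-sM_0}\sum_d\bar m_d^{1/2}$. Therefore
$$|\Gamma-\zeta\,\Gamma\circ\theta|\le KB.$$

For $\rho\le1$, \eqref{eq:goldie} now follows from Lemma \ref{L.Perp}. For $\rho>1$, the difference of powers is at most $KB(\Gamma+B)^{\rho-1}$. Since $(\rho-1)p/(p-1)<\rho$, by H\"older's inequality it is enough that $E[\Gamma^r]<\infty$ for $0<r<\rho$. By \eqref{eq:Gbound}, $\Gamma\le K\sum_{k,d}e^{-sS_k}\bar m_d$. The $r$th moment of the $(k,d)$ term is a product of $\max(k,d)$ factors equal to $E[\zeta^r]$, $E[A^{-sr}]$ or $E[m^r]$, each of which is less than one.
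\end{proof}

The preceding lemmas combine into our first main result.

\begin{theo}\label{T.Main}
Let $R_\infty<R<I(Q,W)$, and let $\rho$, $\psi$ and $C$ be given by \eqref{eq:rho}, \eqref{eq:psi} and \eqref{eq:C}. Then $P(C>N)\le K\psi(N)$ for $N\ge2$. If $\log\zeta$ is nonarithmetic, then
$$\lim_{N\to\infty}\frac{P(C>N)}{\psi(N)}=H=\kappa\,\tE[\Lambda^\rho]\,\frac{E[\Gamma^\rho-(\zeta\,\Gamma\circ\theta)^\rho]}{\rho\mu}<\infty,$$
where $\kappa=1$ if $\gamma=0$, and $\kappa=(1+\rho)^{-1/2}\big(\mu/(2\pi\sigma^2)\big)^{\rho/2}$ if $\gamma=1/2$.
\end{theo}

\begin{remarks}\rm
(a) Corollary \ref{C.Final} shows that $H>0$. In the arithmetic case it gives the exact order, but we make no claim about a limit.
(b) For equiprobable binary inputs, $m(y)$ is proportional to $(1+\delta(y))^s+(1-\delta(y))^s$, where $\delta(y)=|W(y|0)-W(y|1)|/(2\omega(y))$. So the pair is balanced if and only if $\delta$ is constant, and singular if and only if $\delta$ takes values in $\{0,1\}$. After merging outputs with equal likelihood ratios, these are the binary symmetric and binary erasure channels. Passing to several symbols per branch does not change the classification.
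(c) The counts in successive incorrect subtrees are shifts of one function of an i.i.d.\ sequence. By the ergodic theorem, for almost every code, $P(C>N)$ is a.s.\ the long-run fraction of these counts that exceed $N$.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{T.Main}]
In the unbalanced case, the upper bound follows from Lemmas \ref{L.Perp} and \ref{L.Compare}, because $P_*(C>N)\le\min(1,K(D/N)^q)$. In the balanced case, $Z_n^\rho$ is a martingale even when $Y$ and the labels are given, by \eqref{eq:id2}. Also $C\le\cN((r+1)/s)$ on $\{\tau_{r+1}=\infty\}$. Lemma \ref{L.Balanced} therefore gives
\begin{equation}\label{eq:balub}
P(\tau_r<\infty=\tau_{r+1},\ C>N)\le e^{-\rho r}\min(1,Ke^{qr}N^{-q}),\qquad r=0,1,\dots,
\end{equation}
and the sum over $r$ is at most $KN^{-\rho}$.

From now on $\log\zeta$ is nonarithmetic. Write $N=e^xx^{-\gamma}$, so that $\psi(N)\sim e^{-\rho x}$. For $t>0$ and $\tau=\tau_t$, let $C_t=0$ if $\tau=\infty$. If $\tau<\infty$, let $C_t=C$ in the balanced case and $C_t=C^{(\tau)}$ in the unbalanced case. We first replace $C$ by $C_t$, then find the behavior of $C_t$ under a change of measure, and then apply Lemma \ref{L.Goldie}.

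\smallskip
\emph{Step 1.} We claim that for every $\epsilon>0$,
\begin{equation}\label{eq:step1}
\lim_{h\to\infty}\limsup_{x\to\infty}e^{\rho x}P(|C-C_{x-h}|>\epsilon N)=0.
\end{equation}
Put $t=x-h$. In the balanced case, sum \eqref{eq:balub} over $r\le t$, with $\epsilon N$ in place of $N$. The result is at most $K\epsilon^{-q}e^{-(q-\rho)h}e^{-\rho x}$.

In the unbalanced case, Lemma \ref{L.Compare} gives $E_*|C-C_t|\le KD(t)$ and $\|C-C_t\|_*\le KD$. Hence, for any $\delta>0$,
$$P(|C-C_t|>\epsilon N)\le P(D(t)>\delta^qN)+K_\epsilon E[\min(\delta^q,(D/N)^q)].$$
By Lemma \ref{L.Perp}, the upper limit in \eqref{eq:step1} is at most $K\delta^{-pq}e^{-(p-\rho)h}+K_\epsilon\delta^{q-\rho}$. Let $h\to\infty$ and then $\delta\to0$.

\smallskip
\emph{Step 2.} Enlarge the space of $\tP$ by an independent sequence of pairs with law $Q(x)W(y|x)$. Let $M_0^\circ$, $\varphi^\circ$ and $\Gamma^\circ$ be computed from this sequence. Form a spliced sequence from the first $\tau$ pairs of the original one, followed by the new one, and let $\widehat C_t$ be the value of $C_t$ on it. The change of measure at time $\tau$ gives
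\begin{equation}\label{eq:splice}
P(C_t>z)=\tE[Z_\tau^{-\rho};\ \widehat C_t>z],\qquad z>0.
\end{equation}
Let $G_t=\Lambda$ if $\gamma=0$, and $G_t=(t/\tau)^{1/2}g_\tau(S_\tau)\Lambda$ if $\gamma=1/2$, computed from the original sequence. We claim that
\begin{equation}\label{eq:step2}
t^\gamma\widehat C_t/Z_\tau-G_t\Gamma^\circ\to0\quad\text{in $\tP$-probability as }t\to\infty.
\end{equation}

In the balanced case, the outputs in the spliced sequence are i.i.d.\ with law $\omega$, so Lemma \ref{L.Balanced} applies to them. As $\cN$ is monotone, the convergence in that lemma is uniform over moving intervals of fixed length. The minimum of the spliced walk is $S_\tau+M_0^\circ$, whose distance from $-t/s$ is tight. The martingale limit for the spliced sequence differs from $\Lambda$ by $o_P(1)$, since both are approximated by the same $\sum_{i<b}\Lambda_k^{(i)}$ for fixed large $k$. Thus $\widehat C_t/Z_\tau=c_*e^{-sM_0^\circ}\Lambda+o_P(1)$, which is \eqref{eq:step2}.

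In the unbalanced case, condition on the new sequence. Then
$$\widehat C_t=\sum_{|v|=\tau,\ v_1<b}N_v(V_v-S_\tau),$$
where $N_v(z)$ is the count defining $\varphi^\circ(z)$, made in the subtree rooted at $v$. Given $\cF_\tau$, the $N_v$ are i.i.d.\ nondecreasing functions with mean $\varphi^\circ$, and they vanish below $M_0^\circ$.

Let $\beta_t=Z_\tau\tau^{-\gamma}$, which tends to infinity. For a bounded interval $I$, let $n_I$ be the number of terms with $V_v-S_\tau\in I$. Since $\tau$ does not depend on the labels, \eqref{eq:llt} can be used with $n=\tau$ and $x=S_\tau$. Together with \eqref{eq:one}, it gives
$$e^{-s\sup I}\Lambda g_\tau(S_\tau)\ell(I)-o_P(1)\le n_I/\beta_t\le e^{-s\inf I}\Lambda g_\tau(S_\tau)\ell(I)+o_P(1).$$
By monotonicity and the weak law of large numbers, the sum of these $n_I$ terms lies between $n_I\varphi^\circ(\inf I)$ and $n_I\varphi^\circ(\sup I)$, up to $o_P(\beta_t)$.

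Fix an integer $k>0$. If $\G=\mathbb R$, partition $[M_0^\circ,k)$ into intervals and let the mesh tend to zero; otherwise use the points of $\G$ in it as degenerate intervals. Since $\varphi^\circ$ is monotone, the terms with $V_v-S_\tau<k$ add up to
$$\beta_t\Big(\Lambda g_\tau(S_\tau)\int_{z<k}e^{-sz}\varphi^\circ(z)\,\ell(dz)+o_P(1)\Big).$$
By \eqref{eq:window}, the other terms have conditional mean at most $\beta_tJ\sum_{l\ge k}e^{-sl}\varphi^\circ(l+1)$. The last sum tends to zero as $k\to\infty$, by \eqref{eq:Gbound}. This proves \eqref{eq:step2}.

Since $\tau\ge ct$, we have $G_t\le K\Lambda$. Moreover,
\begin{equation}\label{eq:kappa}
\tE[G_t^\rho]\to\kappa\,\tE[\Lambda^\rho].
\end{equation}
Only $\gamma=1/2$ needs proof. The sequence $S_n-\sum_{j\le n}a(Y_j)$ is a centered random walk with variance $\sigma^2$, and $\tau/t\to1/\mu$. By Anscombe's theorem, its value at $\tau$ divided by $\sigma\sqrt\tau$ converges in law to a standard normal variable $\chi$. The convergence holds jointly with $\Lambda$, with $\chi$ independent of $\Lambda$, because $\Lambda$ is a limit of variables that depend on finitely many pairs. Now \eqref{eq:kappa} follows from $E[e^{-\rho\chi^2/2}]=(1+\rho)^{-1/2}$ and $G_t^\rho\le K\Lambda^\rho$.

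\smallskip
\emph{Step 3.} Let $O_t=Z_\tau e^{-t}\in[1,K]$ and $t=x-h$. For $\lambda>0$, \eqref{eq:splice} reads
$$e^{\rho x}P(C_t>\lambda N)=e^{\rho h}\,\tE\big[O_t^{-\rho};\ t^\gamma e^{-t}\widehat C_t>\lambda e^h(t/x)^\gamma\big].$$
Fix $h$ and $\lambda_-<\lambda<\lambda_+$ with $\lambda_->0$. By \eqref{eq:step2}, as $x\to\infty$ this quantity lies, up to $o(1)$, between the two values
$$e^{\rho h}\,\tE\big[O_t^{-\rho};\ O_tG_t\Gamma^\circ>\lambda_\pm e^h\big]=\lambda_\pm^{-\rho}\,\tE\Big[G_t^\rho f\Big(\frac{\lambda_\pm e^h}{O_tG_t}\Big);\,G_t>0\Big].$$
Here $f(y)=y^\rho P(\Gamma>y)$, and we used the independence of $\Gamma^\circ$ and $(O_t,G_t)$.

By Lemma \ref{L.Goldie}, $f$ is bounded and tends to $H_0$. Since $O_tG_t\le K\Lambda$, the last expectation differs from $H_0\tE[G_t^\rho]$ by an amount that tends to zero as $h\to\infty$, uniformly in $t$. In view of \eqref{eq:kappa}, both the upper and the lower limit of $e^{\rho x}P(C_{x-h}>\lambda N)$ as $x\to\infty$ converge to $\lambda^{-\rho}H$ as $h\to\infty$. Take $\lambda=1\pm\epsilon$, apply \eqref{eq:step1}, and let $\epsilon\to0$.
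\end{proof}

\section{General search algorithms}\label{S.Search}

We now show that the order $\psi(N)$ cannot be improved by any method of exploring the tree. This will also prove that $H>0$.

A \emph{search algorithm} knows $W$, $Q$ and the entire sequence $Y$, and may use independent randomness. It first extends the root. At each later step it extends a new node whose parent has been extended, chosen in any way from the information gathered so far. It has no other access to the labels. Let $\varepsilon_N$ be the infimum of $\bP(\hat w\ne w_1)$ over all search algorithms and all estimates $\hat w$ formed after $N$ extensions. Clearly $\varepsilon_N$ is nonincreasing.

\begin{prop}\label{P.Converse}
If $R_\infty<R<I(Q,W)$, there is $c>0$ such that $\varepsilon_N\ge c\psi(N)$ for all $N\ge2$.
\end{prop}

\begin{remarks}\rm
(a) The proposition concerns the random ensemble, in which the labels must be learned by exploration. It does not replace the bounds of \cite{JB,Ari96}, which are less precise but hold for each individual code.
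(b) The proof starts from Massey's interpretation of $\Pi_v$ as an unnormalized posterior probability \cite{Mas}. The use of H\"older's inequality in the balanced case is close to the guessing inequality of \cite{Ari96}.
\end{remarks}

\begin{proof}[Proof of Proposition \ref{P.Converse}]
By monotonicity it suffices to consider large $N$. The first $N$ extensions only read labels of depth at most $N$. If an event $\mathcal E$ is determined by these labels, $Y$ and the randomness of the algorithm, then the definition of $\Pi_v$ gives
$$\bP(w|N=v,\ \mathcal E)=E[\Pi_v;\mathcal E],\qquad|v|=N.$$
We may therefore run the algorithm under $P$. Let $\mathcal H$ be the information it has after $N$ steps. Let $\mathcal L_i$ be the set of unextended nodes $v$ with $v_1=i$ whose parent has been extended, and set $\Xi_i=\sum_{v\in\mathcal L_i}\Pi_v$. Note that $|\mathcal L_i|\le bN$. Given $\mathcal H$, the unread labels are i.i.d.\ with law $Q$. By \eqref{eq:id1}, the descendants of $v\in\mathcal L_i$ at any given depth have total conditional mean weight $\Pi_v$. Hence
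\begin{equation}\label{eq:minor}
\bP(\hat w\ne w_1)=E\Big[\sum_{i\ne\hat w}\Xi_i\Big]\ge E[\min(\Xi_1,\Xi_2)].
\end{equation}

In the balanced case, $\sum_{v\in\mathcal L_i}\Pi_v^s=E[\Lambda^{(i)}|\mathcal H]$. H\"older's inequality then gives $\Xi_i\ge(bN)^{-\rho}(E[\Lambda^{(i)}|\mathcal H])^{1+\rho}$. By \eqref{eq:minor} and Jensen's inequality,
$$\varepsilon_N\ge(bN)^{-\rho}\big(E[\min(\Lambda^{(1)},\Lambda^{(2)})]\big)^{1+\rho}.$$
The expectation is positive, because $\Lambda^{(1)}$ and $\Lambda^{(2)}$ are i.i.d.\ with positive mean given $Y$.

In the unbalanced case, we restrict attention to one depth, chosen according to $Y$. Let $\beta=K_0N(\log N)^\gamma$, where $K_0$ is a large constant to be fixed later, and let $\lambda_k=(\bar m_k/\beta)^{1+\rho}$. For $|v|=k$, the inequality $\Pi_v\ge\lambda_k$ is equivalent to $\pi_v\ge1/\beta$. Let $\mathcal A_k$ be the event that each of the subtrees $\{v_1=1\}$ and $\{v_1=2\}$ has at least $2N$ such nodes.

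Every unextended node of depth $k\geq 1$ with $v_1=i$ belongs to $\mathcal L_i$ or descends from it. So $\Xi_i$ is at least the conditional mean of the total weight of these nodes. On $\mathcal A_k$ that total is at least $N\lambda_k$ for $i=1,2$. Therefore
\begin{equation}\label{eq:level}
\min(\Xi_1,\Xi_2)\ge N\lambda_kP(\mathcal A_k|\mathcal H)\qquad\text{for all }k\ge1.
\end{equation}

By \eqref{eq:mr}, $E[\log m]<0$. Hence $\bar m_k$ attains its maximum at a first time $k^*$, and $c_1=P(k^*=0)>0$. Let $\mathcal E_k=\{\bar m_k>\bar m_j\text{ for all }j<k\}$. Given $Y_1,\dots,Y_k$ and the labels, the event $\{k^*=k\}$ has probability $c_11(\mathcal E_k)$. Since $k^*$ is $\mathcal H$-measurable, we can use \eqref{eq:level} at $k=k^*$ to obtain
$$\varepsilon_N\ge c_1N\sum_{k\ge1}E[\lambda_k;\mathcal E_k\cap\mathcal A_k]=c_1N\beta^{-1-\rho}\sum_{k\ge1}\tP(\mathcal E_k\cap\mathcal A_k).$$
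It remains to show that, for a suitable $K_0$ and all large $N$,
\begin{equation}\label{eq:goal}
\sum_{k\ge1}\tP(\mathcal E_k\cap\mathcal A_k)\ge c(\log N)^\gamma.
\end{equation}

In the singular case, let $\bar\zeta$ be the largest value of $\zeta$, and take $k=\tau_t$ with $e^t=\beta/\bar\zeta$. Then $\beta/\bar\zeta\le Z_k\le\beta$, and $\mathcal E_k$ holds because $\bar m_j=Z_j^{1-s}$. Each node of depth $k$ with finite metric has $\pi_v=1/Z_k\ge1/\beta$, and subtree $i$ contains $Z_k\Lambda_k^{(i)}$ such nodes. By Fatou's lemma, the lower limit of the sum in \eqref{eq:goal} is at least $\tP(\min(\Lambda^{(1)},\Lambda^{(2)})>2\bar\zeta/K_0)$. This is positive for large $K_0$.

Finally, suppose that $\gamma=1/2$. It suffices to bound $\tP(\mathcal E_k\cap\mathcal A_k)$ from below, uniformly over
$$|k-\mu^{-1}\log\beta|\le\sqrt{\log N}.$$
We have $\tE[\log m]=E[m^{1+\rho}\log m]>0$, so time reversal gives $c_2=\inf_k\tP(\mathcal E_k)>0$. Choose $x_k\in S_k+\G$, depending only on $Y$, with $0\le x_k-\log\lambda_k\le K$. Then
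$$x_k-\sum_{j\le k}a(Y_j)=(1+\rho)\Big(\sum_{j\le k}\big(\log m(Y_j)-sa(Y_j)\big)-\log\beta\Big)+O(1),$$
and the summands on the right are i.i.d.\ with mean $\mu$ under $\tP$. By Chebyshev's inequality there is $c_3>0$, independent of $K_0$, such that $\tP(g_k(x_k)<c_3)\le c_2/4$ for large $N$.

By Lemma \ref{L.Mart}, $P_*(\min(\Lambda^{(1)},\Lambda^{(2)})\ge1/b)>0$ a.s. So this conditional probability is at least some $c_4>0$, outside an event of $\tP$-probability $c_2/4$. It follows that
$$\tP\big(\mathcal E_k,\ g_k(x_k)\ge c_3,\ \min(\Lambda^{(1)},\Lambda^{(2)})\ge1/b\big)\ge c_2c_4/2.$$
Apply \eqref{eq:llt} with $I=[0,1]$, for which $\ell(I)>0$. On the above event, outside a set of probability $o(1)$,
$$F_k^{(i)}(x_k+I)\ge\frac{c_3\ell(I)}{2b\sqrt k},\qquad i=1,2.$$
Each node contributing to $F_k^{(i)}(x_k+I)$ satisfies $1/\beta\le\pi_v\le K/\beta$. Each of the two subtrees therefore contains at least $c\beta/\sqrt k\ge c'K_0N$ such nodes, where $c'>0$ does not depend on $K_0$. With $K_0=2/c'$ we get $\tP(\mathcal E_k\cap\mathcal A_k)\ge c_2c_4/2-o(1)$, which proves \eqref{eq:goal}.
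\end{proof}

To apply the proposition to decoding, consider a search algorithm that never halts, and let $C'\le\infty$ be the total number of nodes it extends in the first incorrect subtree.

\begin{cor}\label{C.Final}
Let $R_\infty<R<I(Q,W)$. There are constants $0<c<K<\infty$, depending only on $W$, $Q$ and $b$, such that the following hold for all $N\ge2$.
\begin{enumerate}
\item Every such algorithm satisfies $\bP(C'>N)\ge c\psi(N)$.
\item The stack algorithm, with any rule for ties, satisfies
$$c\psi(N)\le\bP(C'>N)\le P(C>N)\le K\psi(N).$$
In particular, the constant $H$ in Theorem \ref{T.Main} is strictly positive.
\item $c\psi(N)\le\varepsilon_N\le K\psi(N)$.
\item $E[C^\rho]<\infty$ if and only if $\gamma=1/2$ and $\rho>2$.
\item At the cutoff rate $R=E_0(1)$, the mean of $C'$ is infinite for every such algorithm, and $E[\min(C,N)]$ is of exact order $(\log N)^{1-\gamma}$.
\end{enumerate}
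\end{cor}

\begin{proof}
Stop the algorithm after $bN+1$ extensions, and let $\hat w$ be an index $i$ whose subtree has received the most extensions. That subtree has received at least $N$, so $\hat w\ne w_1$ implies $C'\ge N$. Thus
$$\varepsilon_{bN+1}\le\bP(C'\ge N).$$
With Proposition \ref{P.Converse}, this proves the first claim. For the stack algorithm, $C'$ is stochastically at most $C$. The second and third claims therefore follow from Theorem \ref{T.Main} and the monotonicity of $\varepsilon_N$. The series $\sum_NN^{\rho-1}\psi(N)$ converges exactly when $\gamma\rho>1$, which gives the fourth claim. The last claim follows by summing the tail bounds with $\rho=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} Y. Altu\u{g} and A. B. Wagner. Refinement of the random coding bound. \emph{IEEE Trans. Inform. Theory}, 60:6005--6023, 2014.

\bibitem{Ari88} E. Ar{\i}kan. An upper bound on the cutoff rate of sequential decoding. \emph{IEEE Trans. Inform. Theory}, 34:55--63, 1988.

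\bibitem{Ari96} E. Ar{\i}kan. An inequality on guessing and its application to sequential decoding. \emph{IEEE Trans. Inform. Theory}, 42:99--105, 1996.

\bibitem{Ari16} E. Ar{\i}kan. On the origin of polar coding. arXiv:1511.04838, 2015.

\bibitem{Big} J. D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.}, 20:137--151, 1992.

\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.}, 36:544--581, 2004.

\bibitem{Fal} D. D. Falconer. A hybrid coding scheme for discrete memoryless channels. \emph{Bell Syst. Tech. J.}, 48:691--728, 1969.

\bibitem{Fano} R. M. Fano. A heuristic discussion of probabilistic decoding. \emph{IEEE Trans. Inform. Theory}, 9:64--74, 1963.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. Wiley, second edition, 1971.

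\bibitem{Gal} R. G. Gallager. \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{Goldie} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.}, 1:126--166, 1991.

\bibitem{Hac} D. Haccoun. A branching process analysis of the average number of computations of the stack algorithm. \emph{IEEE Trans. Inform. Theory}, 30:497--508, 1984.

\bibitem{HA} T. Hashimoto and S. Arimoto. Computational moments for sequential decoding of convolutional codes. \emph{IEEE Trans. Inform. Theory}, 25:584--591, 1979.

\bibitem{JB} I. M. Jacobs and E. R. Berlekamp. A lower bound to the distribution of computation for sequential decoding. \emph{IEEE Trans. Inform. Theory}, 13:167--174, 1967.

\bibitem{JO} P. R. Jelenkovi\'c and M. Olvera-Cravioto. Maximums on trees. \emph{Stochastic Process. Appl.}, 125:217--232, 2015.

\bibitem{Jel69a} F. Jelinek. An upper bound on moments of sequential decoding effort. \emph{IEEE Trans. Inform. Theory}, 15:140--149, 1969.

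\bibitem{Jel69b} F. Jelinek. Fast sequential decoding algorithm using a stack. \emph{IBM J. Res. Develop.}, 13:675--685, 1969.

\bibitem{Joh} R. Johannesson. On the distribution of computation for sequential decoding using the stack algorithm. \emph{IEEE Trans. Inform. Theory}, 25:323--331, 1979.

\bibitem{KHH} A. Khina, W. Halbawi and B. Hassibi. (Almost) practical tree codes. arXiv:1606.02463, 2016.

\bibitem{Mas} J. L. Massey. Variable-length codes and the Fano metric. \emph{IEEE Trans. Inform. Theory}, 18:196--198, 1972.

\bibitem{PAC} M. Moradi, A. Mozammel, K. Qin and E. Ar{\i}kan. Performance and complexity of sequential decoding of PAC codes. arXiv:2012.04990, 2020.

\bibitem{Ner} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete}, 57:365--395, 1981.

\bibitem{Sav} J. E. Savage. Sequential decoding: the computation problem. \emph{Bell Syst. Tech. J.}, 45:149--175, 1966.

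\bibitem{Stone} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.}, 36:546--551, 1965.

\bibitem{Woz} J. M. Wozencraft. Sequential decoding for reliable communication. Technical Report 325, Research Laboratory of Electronics, MIT, 1957.

\bibitem{Zig} K. Sh. Zigangirov. Some sequential decoding procedures. \emph{Probl. Peredachi Inf.}, 2(4):13--25, 1966.

\end{thebibliography}

\end{document}
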